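\documentclass[fleqn]{elsart}

\usepackage{amssymb,latexsym,amsmath,amsfonts}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\LL{\mathcal{L}}
\def\wt{\widetilde}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Definition}[theorem]{Definition}
\newenvironment{definition}{\begin{Definition}\rm}{\end{Definition}}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{proof}%
{\rm \trivlist \item[\hskip \labelsep{\bf Proof. }]}%
{\hspace*{\fill}$\Box$\endtrivlist}

\begin{document}
\begin{frontmatter}
\title{Stable positivity for multiple orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Multiple orthogonal polynomials for $r$ measures satisfy a recurrence
relation of order $r+1$. We ask which recurrence coefficients come from
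positive measures on the real line, and we solve the stable form of this
problem for bounded coefficients: we give necessary and sufficient conditions
for such measures to exist and to survive every uniformly small change of the
coefficients. The conditions consist of gaps between singular values of the
transfer matrices, a lower bound for Christoffel-Darboux sums, and conditions
on the initial values. It follows that stability forces all the measures to
have real analytic densities with respect to the first one. For constant
coefficients the conditions only involve the moduli of the three largest
characteristic roots.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Multiple orthogonal polynomials have their orthogonality conditions
distributed over $r$ measures. They are the denominators of simultaneous
rational approximants \cite{NS}, and their zeros are the nodes of multiple
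Gaussian quadrature \cite{CVA}. Let $\mu_1,\ldots,\mu_r$ be measures on $\R$
with finite moments, and let $\nu_n(j)$ be the number of integers $\ell\ge0$
with $r\ell+j\le n$. The polynomial of type II for the {\em proper
multi-index} $(\nu_n(1),\ldots,\nu_n(r))$ is the monic polynomial $P_n$ of
degree $n$ with
\[
\int P_n(x)\,x^\ell\,d\mu_j(x)=0,\qquad 0\le\ell<\nu_n(j),\quad j=1,\ldots,r.
\]
The system is {\em weakly complete} if these conditions determine $P_n$
uniquely for every $n$. In that case
\begin{equation}\label{rec}
xP_n(x)=P_{n+1}(x)+\sum_{j=0}^{\min(r,n)}a_{n,j}P_{n-j}(x),\qquad n\ge0.
\end{equation}
We collect the coefficients in the infinite banded Hessenberg matrix $L$ with
$L_{n,n+1}=1$ and $L_{n,n-j}=a_{n,j}$. We say that $L$ is {\em positive} if it
arises in this way from a weakly complete system of positive measures on $\R$.

For $r=1$, Favard's theorem says that a real $L$ is positive if and only if
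$a_{n,1}>0$ for $n\ge1$. Coussement and Van Assche \cite[Section 4]{CVA}
raised the problem of finding necessary and sufficient conditions when
$r\ge2$. Linear functionals of orthogonality exist as soon as the $a_{n,r}$
are non-zero \cite{Iseghem,Maroni,Kal}, so the difficulty lies in positivity.
Positive measures were obtained for recurrences with two non-zero diagonals in
\cite{AKI,AKS}, and a connection with Nikishin systems was made in \cite{BGL}.
Branquinho, Foulqui\'e-Moreno and Ma\~nas \cite{BFM1,BFM2,BFM3} proved that it
is sufficient for $L$, possibly after a shift, to be a product of positive
bidiagonal matrices. They also pointed out that this is not necessary.
Recently Ma\~nas \cite{Manas} determined when such a factorization can be
continued analytically under perturbations of $L$.

In this paper we perturb $L$ and ask for the persistence of the measures
themselves. A {\em perturbation} $\wt L$ has real coefficients $\wt a_{n,j}$
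in \eqref{rec}, and its size is $\|\wt L-L\|=\sup|\wt a_{n,j}-a_{n,j}|$. We
call a bounded $L$ {\em stably positive} if all perturbations of sufficiently
small size are positive. For $r=1$ this means that $\inf_{n\ge1}a_{n,1}>0$.

In Theorem \ref{main} we characterize the stably positive matrices for every
$r$. In other words, we determine the interior of the set of all bounded
positive matrices, so that every sufficient condition which is open in the
supremum norm implies ours. Outside the real axis one solution of the
recurrence has to dominate. At the remaining points either one solution
dominates or two solutions do. In the second case the recurrence reduces to one
of order two, whose Christoffel-Darboux sums must be positive up to boundary
terms. The theorem also shows that stability forces $d\mu_j/d\mu_1$ to exist
and to be real analytic. Section \ref{sec2} contains the facts on transfer
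matrices that we need. In Theorem \ref{toep} we work out the conditions for
constant coefficients, and we obtain open sets of positive matrices without a
positive bidiagonal factorization.

Several tools come from dynamical systems. The relation between gaps of
singular values, dominated splittings and invariant cones is due to Bochi and
Gourmelon \cite{BG}, and the contraction of cones goes back to Birkhoff
\cite{Bir}. For Schr\"odinger and Jacobi operators, domination describes the
resolvent set \cite{Joh,AZ}. Deducing domination from a property that holds
for all perturbations is the strategy of Ma\~n\'e \cite{Mane}, and Lemma
\ref{chain} starts from the rotation method of Millionshchikov \cite{Mil}. Our
sign condition is an analogue of the definiteness condition of Krein, Gelfand
and Lidskii for periodic Hamiltonian systems \cite{GL}. We use it as
monotonicity is used by Avila and Krikorian \cite{AK}; see \cite{WXZ} for
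monotonicity on center bundles in the self-adjoint case. We include the proofs
of what we need from these sources.

\section{Transfer matrices of the recurrence relation}\label{sec2}

\subsection{Functionals and Weyl functions}

We call $L$ {\em admissible} if it is real and bounded and
$\inf_{n\ge r}|a_{n,r}|>0$. A stably positive matrix is admissible, because a
weakly complete system has $a_{n,r}\ne0$ for $n\ge r$ \cite[Remark 2.1]{CVA}.
From now on $L$ is admissible. Objects that belong to a perturbation carry a
tilde, and a perturbation is {\em finite} if it changes finitely many
coefficients. The letters $C,c>0$ and $\tau\in(0,1)$ denote constants that do
not depend on the running indices and may change from line to line. We write
$A\asymp B$ for $cB\le A\le CB$.

Define linear functionals by $\LL_k(P_n)=\delta_{n,k}$, $0\le k<r$. Then
$\LL_k(x^\ell P_n)=(L^\ell)_{n,k}$ is zero for $n>r\ell+k$ and non-zero for
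$n=r\ell+k$. By this triangularity, the weakly complete systems which generate
$L$ are exactly those for which, for all polynomials $p$,
\begin{equation}\label{tri}
\int p\,d\mu_j=\sum_{k=0}^{j-1}C_{j,k}\,\LL_k(p),\qquad C_{j,j-1}\ne0,
\quad j=1,\ldots,r.
\end{equation}
For large $|z|$ the {\em Weyl functions} are
\[
f_k(z)=\sum_{\ell\ge0}\frac{\LL_k(x^\ell)}{z^{\ell+1}}
=\bigl((z-L)^{-1}\bigr)_{0,k},\qquad 0\le k<r.
\]

Put $d=r+1$ and let $e_0,\ldots,e_r$ be the standard basis of $\C^d$. For
$n<r$ we complete the coefficients by $a_{n,r}=-1$ and $a_{n,j}=0$, $n<j<r$.
These added entries are never perturbed. With $Y_n=(y_n,\ldots,y_{n-r})^T$ the
recurrence becomes $Y_{n+1}=T_n(z)Y_n$, where
\[
T_n(z)=\begin{pmatrix}
z-a_{n,0}&-a_{n,1}&\cdots&-a_{n,r-1}&-a_{n,r}\\
1&0&\cdots&0&0\\
0&1&\cdots&0&0\\
\vdots&&\ddots&&\vdots\\
0&0&\cdots&1&0
\end{pmatrix}.
\]
Such a sequence $Y$ is a {\em solution}, and a sequence of rows with
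$V_n=V_{n+1}T_n(z)$ is a {\em left solution}. The solution $Y^P$ with
$Y^P_0=e_0$ has $y_n=P_n(z)$. The one with $Y_0=e_r$ gives the first associated
polynomials. We write $T_{n,m}=T_{n-1}\cdots T_m$, and similarly for other
sequences of matrices. Since $\det T_n=\pm a_{n,r}$, the matrices $T_n(z)$ and
their inverses are bounded when $z$ is bounded.

\begin{lemma}\label{control}
{\rm(a)} The matrix with columns $T_{n+i+1,n}(z)^{-1}e_0$, $0\le i\le r$, and
its inverse are bounded uniformly in $n$.

{\rm(b)} Let $x\in\R$ and $n\ge r$. If a real matrix $M$ is close to
$T_{n+d,n}(x)$, then we can achieve $\wt T_{n+d,n}(x)=M$ by changing the rows
$n,\ldots,n+r$ of $L$ by at most $C\|M-T_{n+d,n}(x)\|$. This is uniform in
$n$, and the new coefficients are smooth functions of $M$.
\end{lemma}
\begin{proof}
We have $T_n^{-1}e_0=-e_r/a_{n,r}$, and $T_n^{-1}e_j-e_{j-1}$ is a multiple of
$e_r$ for $j\ge1$. So the matrix in (a) is anti-triangular, with entries
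$-1/a_{n+i,r}$ on the antidiagonal.

For (b), put $\varphi_{n-i}=e_i^T$ and $\varphi_{n+d-i}=e_i^TM$ for
$0\le i\le r$. The matrix $N_k$ with rows $\varphi_k,\ldots,\varphi_{k-r}$ is
close to $T_{k,n}(x)$ for $n\le k\le n+d$. Take
$\wt T_k(x)=N_{k+1}N_k^{-1}$, which has the required form.
\end{proof}

\subsection{Gaps between singular values}

Let $S_n$, $n\ge0$, be square matrices with $\|S_n\|+\|S_n^{-1}\|\le C$. We
denote singular values by $\sigma_1\ge\sigma_2\ge\cdots$, with $\sigma_j=0$ if
$j$ exceeds the dimension. The sequence is {\em dominated} if
$\sigma_2(S_{n,m})\le C\tau^{n-m}\sigma_1(S_{n,m})$ for all $m\le n$.

\begin{lemma}\label{dom}
{\rm(a)} The sequence is dominated if and only if it has a non-zero left
solution $\omega$ with
\begin{equation}\label{split}
\bigl\|S_{n,m}|_{\ker\omega_m}\bigr\|\le
C\tau^{n-m}\,\frac{|\omega_m|}{|\omega_n|},\qquad m\le n.
\end{equation}
This {\em dominant} left solution is unique up to a factor. The direction of
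$\omega_m$ is the limit, as $n\to\infty$, of the first right singular vector of
$S_{n,m}$, viewed as a linear form. We have
\begin{equation}\label{sv}
\sigma_1(S_{n,m})\asymp\frac{|\omega_m|}{|\omega_n|},\qquad
\sigma_2(S_{n,m})\asymp\bigl\|S_{n,m}|_{\ker\omega_m}\bigr\|,
\end{equation}
and $|\omega_n|\,|\xi_n|\le C|\omega_0|\,|\xi_0|$ for every solution $\xi$.

{\rm(b)} All sequences $\wt S$ that are uniformly close to a dominated
sequence $S$ are dominated, with common constants. The directions of the
$\wt\omega_n$ depend holomorphically on $\wt S\in\ell^\infty$, uniformly in
$n$, and they are real if $\wt S$ is real. A left solution of $\wt S$ whose
directions stay uniformly close to those of $\omega$ is dominant.
\end{lemma}
\begin{proof}
Let $S$ be dominated and write
$S_{n,m}=\sigma_1\psi_{n,m}\varphi_{n,m}+O(\sigma_2)$ with a unit column and a
unit row. Multiplication by $S_n$ shows that the directions of $\varphi_{n,m}$
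and $\varphi_{n+1,m}$ differ by $O(\tau^{n-m})$. So they converge at this rate
to the direction of a row $\omega_m$. From $S_{n,m}=S_{n,m+1}S_m$ we see that
we can take $\omega_m=\omega_{m+1}S_m$. In orthonormal bases whose first vector
is orthogonal to $\ker\omega_n$,
\[
S_n=\begin{pmatrix}\alpha_n&0\\ \beta_n&D_n\end{pmatrix},\qquad
|\alpha_{n,m}|=\frac{|\omega_m|}{|\omega_n|},\qquad
\|D_{n,m}\|\le C\tau^{n-m}\|S_{n,m}\|.
\]
The lower left block of $S_{n,m}$ is
$\sum_{k=m}^{n-1}D_{n,k+1}\beta_k\alpha_{k,m}$. For fixed $n$ the numbers
$N_m=\|S_{n,m}\|/|\alpha_{n,m}|$ therefore satisfy
$N_m\le1+C\sum_{k=m}^n\tau^{n-k}N_k$. They are bounded when $n-m$ is bounded,
and for large $n-m$ the term $k=m$ can be absorbed on the left. The discrete
Gronwall inequality gives $N_m\le C$, and \eqref{split} follows.

Conversely, assume \eqref{split}. Then the sequence $\gamma_0=0$,
$\gamma_{n+1}=(\beta_n+D_n\gamma_n)/\alpha_n$ is bounded. Replacing the first
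basis vector by $(1,\gamma_n)$ turns $S_n$ into
$\operatorname{diag}(\alpha_n,D_n)$. This gives domination, \eqref{sv} and the
bound for $\xi$. It also gives uniqueness, since $\ker\omega_0$ consists of the
initial values of the solutions that are $o(\|S_{n,0}\|)$.

For (b), let $\wt b_n$ be the upper right block of $\wt S_n$ in the
orthonormal bases. The rows $(1,g_n)$ are the directions of a left solution if
and only if
\[
g_n=\frac{\wt b_n+g_{n+1}\wt D_n}{\wt\alpha_n+g_{n+1}\wt\beta_n}.
\]
At $\wt S=S$, $g=0$, the linearization $(g_n-g_{n+1}D_n/\alpha_n)_n$ is
invertible on $\ell^\infty$ by \eqref{split}. The holomorphic implicit
function theorem gives a unique small solution $g\in\ell^\infty$. Choose $N$
with $\|D_{m+N,m}\|\le|\alpha_{m+N,m}|/4$ for all $m$. The same inequality,
with $1/2$, holds for the triangular form of $\wt S$ determined by $g$. This
implies \eqref{split} for $\wt S$.
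\end{proof}

\begin{definition}
The point $z\in\C$ has a {\em gap of order} $p\in\{1,2\}$ if
\[
\sigma_{p+1}(T_{n,m}(z))\le C\tau^{n-m}\,\sigma_p(T_{n,m}(z)),\qquad 0\le m\le n.
\]
\end{definition}

This means that the exterior powers $\Lambda^pT_n(z)$ are dominated. For $p=1$
we denote the dominant left solution by $\omega_n$. For $p=2$ it is a sequence
of alternating forms $w_n$ with $w_n(Y,Y')=w_{n+1}(T_nY,T_nY')$. These forms
have rank two, because the first singular vector of an exterior square is
decomposable. At real points we take $\omega$ and $w$ real.

There is an $R$, valid for all small perturbations of $L$, such that every
point with $|z|\ge R$ has a gap of order one. Indeed,
$\|\Lambda^2T_n(z)\|\le C|z|$, whereas the scalar solution with $Y_m=e_0$ grows
at least by a factor $|z|/2$ in each step. The solution with
$Y_0=e_{r-k}-f_k(z)e_0$ is bounded, as it is minus the $k$th column of
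$(z-L)^{-1}$. It follows that
\begin{equation}\label{V}
\omega_0(z)\ \propto\ V(z):=\bigl(1,f_{r-1}(z),\ldots,f_0(z)\bigr),
\qquad |z|\ge R.
\end{equation}
If $\wt L$ agrees with $L$ from row $N$ on, then $\wt\omega_N\propto\omega_N$.
Hence
\begin{equation}\label{B}
\wt V(z)\ \propto\ V(z)B(z),\qquad B(z)=T_{N,0}(z)^{-1}\wt T_{N,0}(z),
\end{equation}
where $B$ is a real polynomial matrix with constant non-zero determinant. For
example, adding $t$ to $a_{k,k}$, $0\le k<r$, gives $B=I-te_{r-k}e_0^T$ and
\begin{equation}\label{rankone}
1/\wt f_0=(1-tf_k)/f_0 .
\end{equation}

\subsection{Christoffel-Darboux sums}

Since $T_k'(z)=e_0e_0^T$, a solution $Y$ and a left solution $V$ satisfy
\[
V_n\,T_{n,m}'(z)\,Y_m=\sum_{k=m}^{n-1}y_k\,V_{k+1}e_0 .
\]
Sums of this type appear in the confluent Christoffel-Darboux identity of
\cite[Theorem 2.5]{CVA}. We need two of them.

\begin{lemma}\label{deriv}
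Let $x$ have a gap of order one, with $\omega_0e_0=0$ and $\omega_0e_r=1$ at
$x$. Then
\begin{equation}\label{K}
\frac{d}{dz}\,\frac{\omega_0(z)e_0}{\omega_0(z)e_r}\Big|_{z=x}
=K:=\sum_{k\ge0}P_k(x)\,\omega_{k+1}(x)e_0 .
\end{equation}
\end{lemma}
\begin{proof}
Differentiate $\omega_0(z)e_0=\omega_n(z)Y^P_n(z)$. This gives the $n$th
partial sum plus $\omega_n'(x)Y^P_n(x)$. In the proof of Lemma \ref{dom}(b),
$\omega_n(z)$ is the row $(1,g_n(z))$ multiplied by $n$ holomorphic factors
that are bounded above and below. So $|\omega_n'(x)|\le Cn|\omega_n(x)|$ by
Cauchy's estimate. Finally $|\omega_n(x)|\,|Y_n^P(x)|\le C\tau^n$ by
\eqref{split}.
\end{proof}

Now let $z$ have a gap of order two. We give the two-dimensional space
$\C^d/\ker w_n$ the norm $[Y]_n=|w_n|^{1/2}\operatorname{dist}(Y,\ker w_n)$.
The matrices $T_n$ induce maps $A_n$ between these spaces, with determinants of
modulus one.

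\begin{lemma}\label{quot}
If $z$ has a gap of order two and $\|A_{n,m}\|\ge c\tau^{-(n-m)}$ for
$m\le n$, then $z$ also has a gap of order one. In that case
$\omega_0Y_0=0$ if and only if $[Y_n]_n\to0$.
\end{lemma}
\begin{proof}
For $T_{n,m}$ we have $\sigma_1^2\ge\|A_{n,m}\|^2|w_m|/|w_n|$, and
$\sigma_1\sigma_2\asymp|w_m|/|w_n|$ by \eqref{sv}. Hence
$\sigma_2/\sigma_1\le C\|A_{n,m}\|^{-2}$. If $\omega_0Y_0=0$, then
$|w_n|\,|Y_n|^2\le C\sigma_2(T_{n,0})/\sigma_1(T_{n,0})\to0$. The solutions
with $[Y_n]_n\to0$ form a proper subspace, because
$|w_0(Y_0,Y_0')|\le[Y_n]_n[Y_n']_n$. So this subspace is $\ker\omega_0$.
\end{proof}

Suppose finally that $x$ is real, has a gap of order two, and that
$w_0(e_0,e_r)=1$. Let $\mathcal E$ be the plane of real solutions with
$Y_0\in\R e_0+\R e_r$. For $Y\in\mathcal E$ we pair $Y$ with the left solution
$w_n(Y_n,\cdot)$ and define
\begin{equation}\label{H}
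H_k(Y)=y_k\,w_{k+1}(Y_{k+1},e_0).
\end{equation}
We introduce coordinates as follows. Let the columns $F_n^1,F_n^2$ of $F_n$ be
an orthogonal basis of $\{Y_n:Y\in\mathcal E\}$, of equal lengths, with
$w_n(F_n^1,F_n^2)=1$ and $F_0=(e_0,e_r)$. By the last bound in Lemma
\ref{dom}(a), $|F_n^i|\asymp|w_n|^{-1/2}$. So this plane is uniformly
transversal to $\ker w_n$. Writing $Y_n=F_nu_n$ we get
\begin{equation}\label{coord}
u_{n+1}=A_nu_n,\qquad |u_n|^2\asymp|w_n|\,|Y_n|^2,\qquad |H_n(Y)|\le C|u_n|^2,
\end{equation}
with bounded $A_n\in SL_2(\R)$. We also regard $H_n$ as a quadratic form in
$u_n$.

\section{Characterization of stable positivity}\label{sec3}

\begin{definition}\label{types}
A point $z\in\C$ is {\em regular} if it has a gap of order one and
$\omega_0e_0\ne0$.

A point $x\in\R$ is a {\em positive eigenvalue} if it has a gap of order one,
$\omega_0e_0=0$, $\omega_0e_r\ne0$, and the sum $K$ in \eqref{K} is positive
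for the normalization $\omega_0e_r=1$.

A point $x\in\R$ is a {\em positive band point} if it has a gap of order two,
$w_0(e_0,e_r)\ne0$, and the following holds for the normalization
$w_0(e_0,e_r)=1$. There are $c,C>0$ such that
\begin{equation}\label{M}
\sum_{k=m}^{n-1}H_k(Y)\ \ge\ c\sum_{k=m}^{n-1}|w_k|\,|Y_k|^2
-C\bigl(|w_m|\,|Y_m|^2+|w_n|\,|Y_n|^2\bigr)
\end{equation}
for all $Y\in\mathcal E$ and $0\le m<n$, and
\begin{equation}\label{M0}
\sum_{k\ge0}H_k(Y^P)>0\qquad\text{if}\quad\sum_{k\ge0}|w_k|\,|Y^P_k|^2<\infty .
\end{equation}
\end{definition}

\begin{theorem}\label{main}
For an admissible matrix $L$ the following statements are equivalent.
\begin{itemize}
\item[{\rm(a)}] $L$ is stably positive.
\item[{\rm(b)}] There is an $\varepsilon>0$ such that every finite
perturbation of size less than $\varepsilon$ satisfies $\wt\LL_0(p^2)\ge0$ for
all real polynomials $p$.
\item[{\rm(c)}] Every non-real point is regular, and every real point is
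regular, a positive eigenvalue or a positive band point.
\end{itemize}
If they hold, then every weakly complete system of positive measures which
generates $L$ has compact support and satisfies $d\mu_j=\rho_j\,d\mu_1$. Each
point of the support has a neighbourhood in which the $\rho_j$ can be taken
real analytic.
\end{theorem}

\begin{remark}
Condition (c) refers to the recurrence coefficients only. By the proof of
Lemma \ref{dom}, the directions of $\omega_k$ and $w_k$ are determined up to
$O(\tau^N)$ by the rows $k,\ldots,k+N$ of $L$. For $r=1$ the gap of order two
is automatic and $H_k(Y)=y_k^2/(a_{1,1}\cdots a_{k,1})$. So \eqref{M} is the
counterpart of the positivity of the classical Christoffel-Darboux kernel.
\end{remark}

The implication (a)$\Rightarrow$(b) is immediate from \eqref{tri}. In Section
\ref{suff} we prove (c)$\Rightarrow$(a) and the statement on the measures.
Sections \ref{nonreal} and \ref{real} contain the proof of
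(b)$\Rightarrow$(c).

\subsection{Construction of the measures}\label{suff}

At a regular point of $\wt L$ we put
$\wt f_k=\wt\omega_0e_{r-k}/\wt\omega_0e_0$. This agrees with \eqref{V}.

\begin{lemma}\label{local}
Let $x\in\R$ be of one of the three types in Definition \ref{types}. There is a
disk $D$ with center $x$ such that the following holds for all sufficiently
small perturbations $\wt L$. The points of $D\setminus\R$ are regular,
$\im\wt f_0(z)\le C\im z$ in the upper half of $D$, and
\begin{equation}\label{gh}
\wt f_k=g_k\wt f_0+h_k,\qquad 0\le k<r,
\end{equation}
where $g_k,h_k$ are holomorphic in $D$ and real on $D\cap\R$.
\end{lemma}
\begin{proof}
If $x$ is regular, then the $\wt f_k$ are holomorphic near $x$ and real on
$\R$ by Lemma \ref{dom}(b), and we take $g_k=0$. If $x$ is a positive
eigenvalue, then $\wt\omega_0e_0/\wt\omega_0e_r$ is holomorphic near $x$ and
real on $\R$. Its derivative has positive real part by Lemma \ref{deriv}, so
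its imaginary part is positive above the axis. The claims follow with
$g_k=\wt\omega_0e_{r-k}/\wt\omega_0e_r$ and $h_k=0$.

Let $x$ be a positive band point. We first absorb the boundary terms of
\eqref{M}. In the coordinates \eqref{coord} there are $c_1,C_1>0$ such that
$q_k=H_k(u_k)-c_1|u_k|^2$ satisfies
$\sum_{k=m}^{n-1}q_k\ge-C_1(|u_m|^2+|u_n|^2)$. Fix $N>4C_1/c_1$ and define
uniformly bounded quadratic forms by
\[
X_m(u_m)=\frac1N\sum_{i=0}^{N-1}\bigl((N-1-i)\,q_{m+i}+C_1|u_{m+i}|^2\bigr).
\]
Then
\[
q_m+X_{m+1}(u_{m+1})-X_m(u_m)
=\frac1N\Bigl(\sum_{i=0}^{N-1}q_{m+i}+C_1|u_{m+N}|^2-C_1|u_m|^2\Bigr),
\]
which is at least $-2C_1|u_m|^2/N$. Therefore
\begin{equation}\label{mono}
H_m(u)+X_{m+1}(A_mu)-X_m(u)\ge\tfrac12c_1|u|^2 .
\end{equation}
For the solution $Y^P$ there is an $n_0$ with
\begin{equation}\label{n0}
\sum_{k<n_0}H_k(u_k)+X_{n_0}(u_{n_0})>0 .
\end{equation}
Indeed, the left side tends to $+\infty$ by \eqref{mono} if
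$\sum|u_k|^2=\infty$. Otherwise it tends to the positive sum in \eqref{M0}.

Next let $(\wt L,z)$ be close to $(L,x)$. The gap of order two persists. Let
$\widehat w_n$ be the multiple of $\wt w_n(z)$ with
$\widehat w_n(F_n^1,F_n^2)=1$, and put
\[
\Omega_n(z)Y=\bigl(\widehat w_n(Y,F_n^2),\ \widehat w_n(F_n^1,Y)\bigr)^T .
\]
Then $\Omega_nF_n=I$, $\ker\Omega_n=\ker\wt w_n$ and
$\widehat w_n(Y,Y')=\det(\Omega_nY,\Omega_nY')$. Write
$\Omega_{n+1}\wt T_nF_n=\delta_n\wt A_n(z)$ with $\det\wt A_n=1$ and
$\delta_n$ close to $1$. By Lemma \ref{dom}(b), the matrices $\wt A_n(z)$ are
holomorphic in $z$, real for real $z$, and close to $A_n$, uniformly in $n$. A
solution $Y$ for $(\wt L,z)$ gives a solution
$u_n=\Omega_nY_n/(\delta_0\cdots\delta_{n-1})$ of $u_{n+1}=\wt A_nu_n$, with
$|u_n|\asymp[Y_n]_n$. At $(L,x)$ we have $T_nF_n=F_{n+1}A_n$ and
$\Omega_{n+1}'F_{n+1}=0$. Hence
\begin{equation}\label{Aprime}
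\det(A_nu,\,A_n'u)=\det(A_nu,\,\Omega_{n+1}e_0e_0^TF_nu)=H_n(u).
\end{equation}

Extend $H_n$ and $X_n$ to Hermitian forms on $\C^2$. For $u=(u^1,u^2)^T$ put
\[
W(u)=\im\bigl(\overline{u^1}\,u^2\bigr),\qquad W_n(u)=W(u)+X_n(u)\im z .
\]
The form $W$ is invariant under $SL_2(\R)$. Expanding $\wt A_n(z)$ around
$\re z$ and using \eqref{Aprime}, we find
\begin{equation}\label{expand}
W(\wt A_n(z)u)-W(u)=\bigl(H_n(u)+o(1)|u|^2\bigr)\im z
\end{equation}
as $(\wt L,z)\to(L,x)$, uniformly in $n$. Let $\im z>0$. By \eqref{mono},
\begin{equation}\label{incr}
W_{n+1}(\wt A_n(z)u)\ge W_n(u)+\tfrac14c_1|u|^2\im z .
\end{equation}
Since $|W_n(u)|\le C|u|^2$ and $W_m((1,i)^T)\ge1/2$, the norms
$\|\wt A_{n,m}(z)\|$ grow exponentially in $n-m$. By Lemma \ref{quot}, $z$ has
a gap of order one, and the solutions in $\ker\wt\omega$ have $u_n\to0$. For
these solutions \eqref{incr} gives $W_{n_0}(u_{n_0})\le0$.

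On the other hand, \eqref{expand} and \eqref{n0} show that
$W_{n_0}(u_{n_0})=W(u_0)+Q(u_0)\im z$, where $Q$ is a bounded Hermitian form
with $Q((1,0)^T)\ge c$. Thus $e_0\notin\ker\wt\omega_0$, and $z$ is regular.
The vector $e_r-\wt f_0e_0$ lies in $\ker\wt\omega_0$ and has
$u_0=(-\wt f_0,1)^T$. So
\[
\im\wt f_0\le-Q(u_0)\im z
\le\bigl(-c|\wt f_0|^2+C|\wt f_0|+C\bigr)\im z\le C\im z .
\]
Finally put $(h_k,g_k)^T=\Omega_0(z)e_{r-k}$. The solution with
$Y_0=e_{r-k}-\wt f_ke_0$ has $u_0=(h_k-\wt f_k,\,g_k)^T$ and $u_n\to0$. As
$\det\wt A_n=1$, this $u_0$ is proportional to $(-\wt f_0,1)^T$, which is
\eqref{gh}. The lower half of $D$ follows by conjugation.
\end{proof}

Now assume (c). Regularity is an open condition on $(L,z)$ by Lemma
\ref{dom}(b). We cover $|z|\le R$ by finitely many disks, using Lemma
\ref{local} at the real points. For all sufficiently small perturbations, every
non-real point is then regular, and the $\wt f_k$ are holomorphic in
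$\C\setminus\R$. The maximum principle gives $\im\wt f_0\le0$ in the upper
half-plane. Since $\wt f_0$ is holomorphic at infinity and
$z\wt f_0(z)\to1$, there is a probability measure $\mu$ with compact support
such that
\[
\wt f_0(z)=\int\frac{d\mu(t)}{z-t}.
\]
By \eqref{gh}, the function $\wt f_k(z)-\int_Ig_k(t)\,d\mu(t)/(z-t)$ is
holomorphic across every open interval $I$ with closure in $D$. By Stieltjes
inversion the measures $g_k\mu$ agree where two disks overlap. They define a
measure $\phi_k\mu$, where $\phi_k$ is bounded and locally real analytic. The
difference between $\wt f_k$ and the Cauchy transform of $\phi_k\mu$ is entire
and vanishes at infinity. Hence $\wt\LL_k(p)=\int p\,\phi_k\,d\mu$.

For large $C$ the measures $\mu_1=\mu$ and $\mu_{k+1}=(C+\phi_k)\mu$,
$1\le k<r$, are positive and satisfy \eqref{tri}. This proves (a). Any other
system of positive measures for $L$ has the moments \eqref{tri}, which grow at
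most exponentially. So its measures have compact support and are linear
combinations of the $\phi_k\mu$. This proves the last statement of the theorem.

\subsection{Necessity outside the real axis}\label{nonreal}

From now on we assume (b), with $2\varepsilon<\inf_{n\ge r}|a_{n,r}|$. Let
$\mathcal B$ be the set of all perturbations of size less than $\varepsilon$.
Each moment of $\wt\LL_0$ depends on finitely many rows, so $\wt\LL_0$ is
non-negative on squares for all $\wt L\in\mathcal B$. By Hamburger's theorem,
$\wt f_0$ is the Cauchy transform of a probability measure, and the supports
are uniformly bounded. In particular
\begin{equation}\label{pick}
\im\bigl(1/\wt f_0(z)\bigr)>0,\qquad \im z>0,\quad\wt L\in\mathcal B .
\end{equation}
The function $\wt f_0$ depends continuously on $\wt L$, locally uniformly in
$\C\setminus\R$. By \eqref{rankone} with a small fixed $t\neq0$, all $\wt f_k$
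are holomorphic in $\C\setminus\R$ and continuous in the same sense. So
\eqref{B} holds in $\C\setminus\R$.

\begin{lemma}\label{regular}
For every matrix in $\mathcal B$, each non-real point is regular and
\eqref{V} holds there.
\end{lemma}
\begin{proof}
As $\mathcal B$ is open, it suffices to treat $L$. Put
$V_n=VT_{n,0}^{-1}$, $v_n=V_{n+1}e_0$ and $Y=Y^P$, so that $V_nY_n=1$. Take
$r\le m<n$ and $0\le i,j\le r$. Add $se_0e_j^T$ to $T_m$ and $te_0e_i^T$ to
$T_n$, where $s,t\in(-\varepsilon,\varepsilon)$. Since $\wt Ve_0=1$, formula
\eqref{B} gives
\[
0\ne VBe_0=1+s\alpha+t\beta+st\gamma\qquad\text{in }\C\setminus\R,
\]
where
\[
\alpha=v_my_{m-j},\qquad\beta=v_ny_{n-i},\qquad
\gamma=v_ny_{m-j}\,e_i^TT_{n,m+1}e_0 .
\]
So $\alpha$, $\beta$ and $(\beta+s\gamma)/(1+s\alpha)$ are holomorphic in the
upper half-plane and omit all real values of modulus greater than
$1/\varepsilon$. Note that
\[
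\gamma-\alpha\beta=v_ny_{m-j}\,e_i^T\bigl(T_{n,m+1}-Y_nV_{m+1}\bigr)e_0 .
\]

Fix a small closed disk $\Delta$ in the upper half-plane with $|z|>R$ on
$\Delta$. By Lemma \ref{dom}, on $\Delta$ the functions $\alpha,\beta$ are
bounded and $|\gamma-\alpha\beta|\le C\tau^{n-m}$, uniformly in the indices.
Fix $s\neq0$ with $|s\alpha|\le1/2$ on $\Delta$. By Montel's theorem the three
families above are locally uniformly bounded in the upper half-plane. The same
is then true for $\gamma-\alpha\beta$. The two-constants theorem now gives, at
each fixed $z$ with $\im z>0$,
\[
|v_n|\,|Y_m|\,\bigl|(T_{n,m+1}-Y_nV_{m+1})e_0\bigr|\le C\tau^{n-m}.
\]
For $n-m>d$ we use this with $m,\ldots,m+r$ in place of $m$ and with
$n,\ldots,n+r$ in place of $n$. Lemma \ref{control}(a) then yields
\[
|V_n|\,|Y_m|\,\|T_{n,m}-Y_nV_m\|\le C\tau^{n-m}.
\]
Since $|V_m|\,|Y_m|\ge1$, we obtain \eqref{split} with $\omega=V$; bounded
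values of $n-m$ and the indices $m<r$ only affect the constant. Moreover
$V_0e_0=1$. The lower half-plane follows by conjugation.
\end{proof}

\subsection{Necessity on the real axis}\label{real}

We fix $x\in\R$ and put $n_k=r+kd$. The first of three lemmas produces the
gaps.

\begin{lemma}\label{cone}
Let $p\in\{1,2\}$, let $\xi\in\Lambda^p\R^d$ be non-zero and decomposable, and
let $\phi\ne0$ be a linear form on $\Lambda^p\R^d$. Suppose that
$\phi(\Lambda^pB(x)\xi)\ge0$ for all sufficiently small finite perturbations.
Then $x$ has a gap of order $p$, the dominant left solution starts with $\phi$,
and $\phi(\xi)>0$.
\end{lemma}
\begin{proof}
Put $S_k=\Lambda^pT_{n_{k+1},n_k}(x)$. Let $\xi_k$ and $\phi_k$ be the values
at time $n_k$ of the solution and the left solution that start with $\xi$ and
$\phi$. Let $\mathcal K_k$ be the convex cone generated by the vectors
$\Lambda^p\wt T_{n_k,0}(x)\xi$, where $\wt L$ runs through the perturbations in
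the hypothesis. Then $\phi_k\ge0$ on $\mathcal K_k$. We claim that
\begin{equation}\label{ball}
\zeta\in\mathcal K_k,\quad|\zeta'-S_k\zeta|\le c\,|S_k\zeta|
\quad\Longrightarrow\quad\zeta'\in\mathcal K_{k+1}.
\end{equation}
By the triangle inequality it suffices to consider a generator $\zeta$. Lemma
\ref{control}(b) shows that $\mathcal K_{k+1}$ contains $\Lambda^pG\,S_k\zeta$
for all $G$ in a fixed neighbourhood of $I$. This settles $p=1$. For $p=2$ we
may assume that $S_k\zeta=b_1\wedge b_2$ for an orthonormal basis $(b_i)$. For
small $t$ and $i,j>2$ the cone then contains $(1+t)\,b_1\wedge b_2$,
$(b_1+tb_i)\wedge b_2$ and $b_1\wedge(b_2+tb_i)$. It also contains
$b_1\wedge b_2\pm t^2\,b_i\wedge b_j$, which is the average of
$(b_1+tb_i)\wedge(b_2\pm tb_j)$ and $(b_1-tb_i)\wedge(b_2\mp tb_j)$. The convex
hull of these vectors contains a ball around $b_1\wedge b_2$, which proves
\eqref{ball}.

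From \eqref{ball} and $\phi_{k+1}\ge0$ on $\mathcal K_{k+1}$ we get
\begin{equation}\label{angle}
\phi_k(\zeta)\ge c\,|\phi_k|\,|\zeta|,\qquad\zeta\in\mathcal K_k .
\end{equation}
So $\phi(\xi)>0$. We normalize $\phi_k(\xi_k)=1$; then
$|\phi_k|\,|\xi_k|\asymp1$. For a non-zero solution $\zeta_k\in\ker\phi_k$ put
$s_k=\sup\{s:\xi_k\pm s\zeta_k\in\mathcal K_k\}$. By \eqref{ball} and
\eqref{angle}, $s_k\asymp|\xi_k|/|\zeta_k|$ for $k\ge1$. Apply \eqref{ball} to
$\xi_k\pm s\zeta_k$, whose images have length at least $1/|\phi_{k+1}|$. This
gives
\[
s_{k+1}\ge s_k+c\,|\xi_{k+1}|/|\zeta_{k+1}|\ge s_k+c's_{k+1}.
\]
So $s_k$ grows geometrically, with constants independent of $\zeta$. This is
\eqref{split}.
\end{proof}

Suppose that, for some matrix in $\mathcal B$, the point $x$ has a gap of order
one with $\omega_0e_0=0$ and $\omega_0e_r=1$. By Lemma \ref{regular} the
function differentiated in \eqref{K} is $1/f_0$, so \eqref{pick} gives $K>0$.
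The next lemma makes this uniform.

\begin{lemma}\label{uniform}
There is a $c>0$ with the following property. If a perturbation of size at most
$\varepsilon/2$ has a gap of order one at $x$, with $\omega_0e_0=0$ and
$\omega_0e_r=1$, then its sum \eqref{K} satisfies
$K\ge c\sum_{k\ge0}|\omega_k|\,|Y_k^P|$.
\end{lemma}
\begin{proof}
We omit the tildes and write $Y=Y^P$ and $v_k=\omega_{k+1}e_0$, so that
$K=\sum v_ky_k$. We use two modifications of the matrix.

For the first one, let $\theta_k$, $k\ge r$, be small and zero for all but
finitely many $k$. Put $\pi_n=\prod_{r\le k<n}(1+\theta_k)$ and use the
coefficients
\[
\widehat a_{k,0}=\frac{a_{k,0}+\theta_kx}{1+\theta_k},\qquad
\widehat a_{k,j}=a_{k,j}\,\frac{\pi_{k-j}}{\pi_{k+1}},\quad 1\le j\le r .
\]
This is a finite perturbation of size $O(\sup|\theta_k|)$. At $z=x$ it
replaces $y_k$ by $y_k/\pi_k$ and $v_k$ by $\pi_{k+1}v_k$. So $K$ becomes
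$\sum(1+\theta_k)v_ky_k$.

For the second one, consider a block of rows $n,\ldots,n+2d-1$ with $n\ge r$,
and scale so that $|Y_n|=|\omega_n|=1$. By Lemma \ref{control}(a) there is a
$j$ with $n<j\le n+d$ and $v_j\ne0$. Add $te_0Y_{j-1}^T$ to $T_{j-1}$. Then
change the rows $j,\ldots,j+r$ by Lemma \ref{control}(b), so that the product
over the block at $z=x$ is restored. Outside the block, $Y$ and $\omega$ do not
change. Inside we obtain smooth functions $y_k(t)$ and $v_k(t)$, with
$y_j(t)=y_j+t|Y_{j-1}|^2$.

After both modifications, with $\theta_j=\theta$ as the only non-zero
$\theta_k$ in the block, the contribution of the block to $K$ is
\[
\Phi(t,\theta)=\sum_{k=n}^{n+2d-1}v_k(t)y_k(t)+\theta\,v_j(t)y_j(t).
\]
This function has no local minimum at the origin. If $y_j\ne0$, then
$\partial_\theta\Phi\ne0$ there. If $y_j=0$, then $\partial_\theta^2\Phi=0$ and
$\partial_t\partial_\theta\Phi=v_j|Y_{j-1}|^2\ne0$, so the Hessian is
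indefinite. The coefficients in the block and the unit vectors $Y_n,\omega_n$
range over a compact set. Hence, given any bound for $|t|$ and $|\theta|$,
there is a $c>0$ such that we can always lower $\Phi$ by $c$ within this bound.
We choose the bound so small that the modified matrices stay in $\mathcal B$.

Now modify the first $N$ blocks, with $n=r+2di$, $0\le i<N$. The new matrix
still has a gap of order one at $x$, with the same $\omega_0$. Its sum
\eqref{K} is therefore positive, which means that
$K>c\sum_{i<N}|\omega_{r+2di}|\,|Y_{r+2di}|$. Let $N\to\infty$.
\end{proof}

The third lemma turns a solution that is small at both ends of an interval into
an eigenvector of a perturbation. Let $M_k\in SL_2(\R)$, $k\ge0$, be bounded.
An {\em $\eta$-chain} is a sequence of non-zero vectors with
$|p_{k+1}-M_kp_k|\le\eta|M_kp_k|$.

\begin{lemma}\label{chain}
Given $\eta>0$ and $p_0\in\R^2\setminus\{0\}$, there is a $C$ with the
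following property. Let $u_{k+1}=M_ku_k$ be a non-zero solution, $k_0<k_1$ and
$b=|u_{k_0}|^2+|u_{k_1}|^2$. Then either
$\sum_{k=k_0}^{k_1}|u_k|^2\le Cb$, or there are an interval
$J\subset[k_0,k_1]$ and an $\eta$-chain $(\wt u_k)_{k\ge0}$ such that
\begin{itemize}
\item[{\rm(i)}] $\wt u_0\in\R p_0$, and $|\wt u_l|\le C\tau^{l-k}|\wt u_k|$
for $l\ge k\ge k_1$;
\item[{\rm(ii)}] $\wt u_k=u_k$ for $k\in J$;
\item[{\rm(iii)}] $\sum_{k\notin J}|\wt u_k|^2
+\sum_{k\in[k_0,k_1]\setminus J}|u_k|^2\le Cb$.
\end{itemize}
If $k_0=0$ and $u_0=p_0$, then we may take $b=|u_{k_1}|^2$.
\end{lemma}
\begin{proof}
We may assume that $\eta$ is small. A chain for the inverse matrices in
reversed time is a $C\eta$-chain. So, after decreasing $\eta$, we can use each
construction in both directions.

Choose $N$ with $(1+\eta/3)^N\sin(\eta/3)\ge2$. Starting from $p_0$, stretch
the vector by $1+\eta/3$ after each step. After every $N$th step also rotate it
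by at most $\eta/3$, so that it makes an angle of at least $\eta/3$ with the
line that is most contracted by the product of the next $N$ matrices. This
product has norm at least $1$, so the length at least doubles in $N$ steps. We
obtain an $\eta$-chain with $|p_k|\le C\tau^{l-k}|p_l|$ for $k\le l$. The same
construction, run backwards from a time that tends to infinity, gives in the
limit a chain with $|s_l|\le C\tau^{l-k}|s_k|$ for $k\le l$.

We now join $p$ to $u$. If $p_{k_0}$ is parallel to $u_{k_0}$, put $k'=k_0$.
Otherwise rescale $p$ so that $\det(p_{k_0},u_{k_0})=1$, and continue it from
$k_0$ in two ways:
\[
p^\pm_{k+1}=M_kp^\pm_k\pm\eta\,\frac{u_{k+1}}{|u_{k+1}|^2}.
\]
We have $\det(p_k^\pm,u_k)=1$, so both sequences are $\eta$-chains. The sine of
the angle between $M_{k-1}p^\pm_{k-1}$ and $u_k$ is
$1/(|M_{k-1}p^\pm_{k-1}|\,|u_k|)$. Let $k'\le\infty$ be the first $k>k_0$ at
which it is at most $\eta$ for one of the signs. For $k_0<k<k'$,
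\[
|p_k^\pm|\le\frac2{\eta|u_k|},\qquad p_k^+-p_k^-=2\eta\,\Sigma_ku_k,
\qquad\text{where}\quad\Sigma_k=\sum_{k_0<j\le k}|u_j|^{-2}.
\]
Hence $|u_k|^2\Sigma_k\le2/\eta^2$, that is,
$\Sigma_k-\Sigma_{k-1}\ge\eta^2\Sigma_k/2$. So $\Sigma_k$ grows geometrically,
and
\[
\sum_{k_0\le k\le k'}|u_k|^2\le C|u_{k_0}|^2,\qquad
\sum_{k_0<j\le k}|p_j^\pm|^2\le\frac4{\eta^2}\Sigma_k
\le\frac8{\eta^4}|p_k^\pm|^2\quad(k<k').
\]
If $k'$ is finite, take the sign that stops first and let the last step be the
orthogonal projection of $M_{k'-1}p^\pm_{k'-1}$ on $\R u_{k'}$. After
rescaling we have an $\eta$-chain from $\R p_0$ to $u_{k'}$ whose sum of
squares is at most $C|u_{k'}|^2\le C|u_{k_0}|^2$.

In the same way we join $s$ to $u$, going backwards from $k_1$. This gives an
index $k''\le k_1$, which we set equal to $-\infty$ if the procedure does not
stop. If $k'\ge k''$, then the first alternative holds. Otherwise we glue the
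three pieces and take $J=[k',k'']$. If $k_0=0$ and $u_0=p_0$, then $k'=0$ and
the left piece is absent.
\end{proof}

We can now finish the proof of Theorem \ref{main}. The type of $x$ is decided
by the behaviour of
\[
\kappa(\wt L,z)=\frac{\bigl|\wt V(z)\wedge\overline{\wt V(z)}\bigr|}
{|\wt V(z)|^2\,\im z},\qquad \wt L\in\mathcal B,\quad\im z>0 .
\]

{\em Case 1: $\kappa$ is bounded near $(L,x)$.} Put
$\wt\Pi=\wt V^T\wt V/(\wt V\wt V^T)$. By Lagrange's identity
$|\wt V\wt V^T|^2=|\wt V|^4-|\wt V\wedge\overline{\wt V}|^2$. So $\wt\Pi$ is
holomorphic and uniformly bounded in a fixed half-disk at $x$, and
$\im\wt\Pi=O(\im z)$. By reflection it extends to the whole disk. By Vitali's
theorem $\wt\Pi\to\Pi$ near $x$ as $\wt L\to L$. The trace of $\Pi(x)$ is $1$,
so one of its rows is non-zero. Let $\wt U(z)$ be the corresponding row of
$\wt\Pi(z)$. It is holomorphic near $x$, real on $\R$, and proportional to
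$\wt V(z)$ off the axis.

We claim that $U(x)e_0$ and $U(x)e_r$ are not both zero. Otherwise
$U(x)e_{r-k}\ne0$ for some $0<k<r$. For small $t\ne0$ the function
\eqref{rankone}, which equals $(Ue_0-tUe_{r-k})/Ue_r$, then has a pole at $x$
whose leading coefficient changes sign with $t$. But \eqref{pick} only allows
simple poles with negative residue.

So we can choose $\xi\in\{e_0,e_r\}$ with $U(x)\xi\ne0$. Then
$\wt U(x)\xi\ne0$ for all small perturbations. For finite ones,
$\wt U(x)\propto U(x)B(x)$ by \eqref{B}. Hence $U(x)B(x)\xi$ does not vanish,
and by connectedness it has constant sign. Lemma \ref{cone} gives a gap of
order one with $\omega_0\propto U(x)$. If $U(x)e_0\ne0$, then $x$ is regular.
Otherwise $x$ is a positive eigenvalue, as we observed before Lemma
\ref{uniform}.

{\em Case 2: $\kappa(L^{(i)},z_i)\to\infty$ for a sequence
$(L^{(i)},z_i)\to(L,x)$.} Let $V^{(i)}$ be the row \eqref{V} for $L^{(i)}$ at
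$z_i$. On $\R^d$ consider the alternating forms
\[
w^{(i)}(a,b)=\im\bigl(V^{(i)}a\ \overline{V^{(i)}b}\bigr).
\]
Their norms satisfy $|V^{(i)}|^2\im z_i=o(|w^{(i)}|)$. We may assume that
$w^{(i)}/|w^{(i)}|$ converges to a form $\phi$. Add a fixed finite perturbation
of size less than $\varepsilon/2$ to $L$ and to each $L^{(i)}$, and let $B$ and
$B^{(i)}$ be the matrices in \eqref{B}. By \eqref{pick}, for large $i$,
\begin{align*}
0&<\im\Bigl(V^{(i)}B^{(i)}(z_i)e_0\ \overline{V^{(i)}B^{(i)}(z_i)e_r}\Bigr)\\
&=w^{(i)}\bigl(B^{(i)}(\re z_i)e_0,\,B^{(i)}(\re z_i)e_r\bigr)
+O\bigl(|V^{(i)}|^2\im z_i\bigr).
\end{align*}
In the limit we get $\phi(B(x)e_0,B(x)e_r)\ge0$. By Lemma \ref{cone}, $x$ has a
gap of order two and $w_0(e_0,e_r)\ne0$. We normalize this value to $1$.

It remains to prove \eqref{M} and \eqref{M0}. Let $Y\in\mathcal E$ be non-zero,
with coordinates \eqref{coord}. Moving the ends of the sum by a bounded amount
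only changes $C$ in \eqref{M}. So we may assume $m=n_{k_0}$ and $n=n_{k_1}$.
Apply Lemma \ref{chain} to $M_k=A_{n_{k+1},n_k}$ and the sequence $u_{n_k}$,
with a small fixed $\eta$ and with $p_0$ the coordinate vector of $Y^P_r$. In
the first alternative, \eqref{M} follows from $|H_k(Y)|\le C|u_k|^2$.

In the second alternative, write $\wt u_{k+1}=g_kM_k\wt u_k$ with
$g_k\in SL_2(\R)$ and $\|g_k-I\|\le C\eta$. We take $g_k=I$ when $k$ and $k+1$
lie in $J$. Let $G_k$ be the identity on $\ker w_{n_{k+1}}$ and act as $g_k$ in
the basis $F_{n_{k+1}}$. Then $G_k$ preserves $w_{n_{k+1}}$, and
$\|G_k-I\|\le C\eta$ by transversality. Lemma \ref{control}(b) gives a
perturbation of size at most $C\eta\le\varepsilon/2$ with
\[
\wt T_{n_{k+1},n_k}(x)=G_k\,T_{n_{k+1},n_k}(x),\qquad k\ge0,
\]
in which the rows are unchanged where $g_k=I$.

By Lemma \ref{dom}(b), $\wt L$ has a gap of order two at $x$, with
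$\wt w_0=w_0$ and $\wt w_{n_k}=w_{n_k}$. The solution $\wt Y$ with
$\wt Y_{n_k}=F_{n_k}\wt u_k$ is a multiple of $\wt Y^P$. By (i), the norms
$[\wt Y_n]_n$ decay exponentially, uniformly in the starting index. The induced
maps have determinants of modulus one, so Lemma \ref{quot} applies. Thus $x$
has a gap of order one for $\wt L$, and
$\wt\omega_n=\wt w_n(\wt Y^P_n,\cdot)$, because this left solution annihilates
every solution whose norm $[\,\cdot\,]_n$ tends to zero. In particular
$\wt\omega_0e_0=0$ and $\wt\omega_0e_r=1$. Lemma \ref{uniform} now gives
\[
\sum_{l\ge0}\wt H_l(\wt Y)\ge c\sum_{l\ge0}|\wt w_l|\,|\wt Y_l|^2 ,
\]
where $c$ does not depend on $Y$, $m$ or $n$. Between the times $n_k$ with
$k\in J$, the terms on both sides coincide with those for $L$ and $Y$. By
(iii), all other terms of this inequality, and the remaining terms of the sums
in \eqref{M}, contribute at most $C(|u_m|^2+|u_n|^2)$ in absolute value. This
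proves \eqref{M}.

For $Y=Y^P$ the last statement of Lemma \ref{chain} gives in the same way
\[
\sum_{k<n}H_k(Y^P)\ge c\sum_{k<n}|u_k|^2-C|u_n|^2 .
\]
If $\sum|u_k|^2<\infty$, we let $n\to\infty$ and obtain \eqref{M0}. So $x$ is a
positive band point, and the proof of Theorem \ref{main} is complete.

\subsection{Constant recurrence coefficients}

Let $a_{n,j}=a_j$ be real, with $a_r\ne0$, and put
$b(\lambda)=\lambda+\sum_{j=0}^ra_j\lambda^{-j}$. Order the roots of
$b(\lambda)=z$ so that $|\lambda_1(z)|\ge\cdots\ge|\lambda_{r+1}(z)|$, with
$\lambda_3=0$ if $r=1$. The reality of the limiting spectrum of such Toeplitz
matrices was studied in \cite{SS}. In the next theorem the perturbations need
not be Toeplitz matrices.

\begin{theorem}\label{toep}
The matrix $L$ with constant coefficients is stably positive if and only if
every $z$ with $|\lambda_1(z)|=|\lambda_2(z)|$ is real and satisfies
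$|\lambda_2(z)|>|\lambda_3(z)|$.
\end{theorem}
\begin{proof}
For $n\ge r$ we have $T_n=T$, a matrix with eigenvalues $\lambda_i$. So a gap
of order $p$ means that $|\lambda_p|>|\lambda_{p+1}|$, and the condition is
necessary by Theorem \ref{main}.

Assume the condition. The solutions that start with $e_0$ and $e_r$ are
$T^ne_0$ and $T^{n-1}e_0$ for $n\ge1$. The vector $e_0$ is cyclic for $T$, so
no left eigenvector annihilates it. Hence all points with
$|\lambda_1|>|\lambda_2|$ are regular.

Let $x$ be a real point with $|\lambda_1|=|\lambda_2|>|\lambda_3|$. The
functions $s=\lambda_1+\lambda_2$ and $p=\lambda_1\lambda_2$ are holomorphic
near $x$ and real on $\R$. If $p(x)<0$, then $s(x)=0$, and $s/\sqrt{-p}$ takes
small purely imaginary values at non-real points near $x$. At such points
$|\lambda_1|=|\lambda_2|$, which is excluded. So $p(x)>0$ and
$\lambda_2=\overline{\lambda_1}$.

Write $q(t)=\prod_{i\ge3}(1-\lambda_it)=\sum_iq_it^i$ and
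$\alpha=\re\,(1/q(1/\lambda_1))$. We show that $\alpha>0$. This is clear if
$\lambda_1$ is real. Otherwise note that $\lambda_1(z)$ is holomorphic and
non-real for $\im z>0$, and that $\lambda_1(z)\sim z$ at infinity. So we may
take $\im\lambda_1(x)>0$. The harmonic function $\log|\lambda_1/\lambda_2|$ is
positive above the axis and vanishes on it near $x$. Its normal derivative is
therefore positive. Since
$\lambda_1b'(\lambda_1)=(\lambda_1-\lambda_2)\,q(1/\lambda_1)$, this derivative
equals $2\re\bigl(i/(\lambda_1b'(\lambda_1))\bigr)=\alpha/\im\lambda_1$.

For a solution $Y$ put $\eta_k=p^{-k/2}\sum_iq_iy_{k-i}$. For $k\ge r$ we have
$\eta_{k+1}+\eta_{k-1}=sp^{-1/2}\eta_k$, and the form with $w_0(e_0,e_r)=1$ is
\[
w_k(Y_k,Y_k')=p^{1/2}\,(\eta_{k-1}\eta_k'-\eta_k\eta_{k-1}').
\]
Thus $H_k(Y)=p^{-k/2}y_k\eta_k$ and $|u_k|^2\asymp\eta_k^2+\eta_{k-1}^2$. On
the invariant subspace of $\lambda_1$ and $\lambda_2$ we have
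$p^{-k/2}y_k=\alpha\eta_k+\beta(\eta_{k+1}-\eta_{k-1})$ with a real constant
$\beta$. The other roots contribute exponentially small terms, and
$\|A_{n,m}\|\le C(1+n-m)$. So for $Y\in\mathcal E$,
\[
H_k(Y)=\alpha\eta_k^2+\beta(\eta_k\eta_{k+1}-\eta_{k-1}\eta_k)
+O\bigl(\tau^k|u_k|^2\bigr).
\]
The second term telescopes, and the error terms with $k\ge m$ sum to
$O(|u_m|^2)$. This gives \eqref{M}. No non-zero solution $(\eta_k)$ is square
summable, so \eqref{M0} is void. Theorem \ref{main} completes the proof.
\end{proof}

\begin{remark}
Take $a_1=1$, $a_r\ne0$ and $\sum_{j\ge2}j^2(r+1)^j|a_j|<2$. The second
elementary symmetric function of the roots is $1$, so $|\lambda_1|\ge1/(r+1)$.
For $\varrho\ge1/(r+1)$, Markov's inequality shows that
$\re b(\varrho e^{i\theta})$ is a polynomial in $\cos\theta$ with positive
derivative on $[-1,1]$. Hence at most two roots, counted with multiplicity,
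have maximal modulus, and two occur only for real $z$. So $L$ is stably
positive. For $r\ge3$ we may choose $a_2=0$. A whole neighbourhood of $L$ then
consists of positive matrices, and in it the $a_{n,2}$ have arbitrary signs. If
both signs occur, then no shift or reflection of the variable leads to a
positive bidiagonal factorization, since that would make all these entries
positive.
\end{remark}

\section{Conclusion}

Theorem \ref{main} gives necessary and sufficient conditions on bounded
recurrence coefficients for the stable existence of positive orthogonality
measures on the real line. If the conditions hold, the measures are recovered
from the dominant left solution by Stieltjes inversion. If they fail for an
admissible matrix, then an arbitrarily small change of finitely many
coefficients makes the first functional negative on a square.

The theorem also restricts the measures. A system in which some $\mu_j$ has no
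locally analytic density with respect to $\mu_1$ is never stably positive. For
$r\ge2$ this applies to the Jacobi-Pi\~neiro weights, and to an Angelesco
system when $\mu_1$ lives on one of the intervals only. We have not decided
which boundary points of the set of positive matrices belong to that set, and
we have not treated unbounded coefficients. These parts of the problem in
\cite{CVA} are not settled here.

\end{document}
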